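# Common tangent and tricritical finite-size scaling of the Blume-Capel model: a random-cluster approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tricritical scaling in the square-lattice spin-1 Blume-Capel model without a scaling ansatz and without simulation. We prove that the first-order and continuous parts of the phase boundary meet with a common tangent, and we give its slope as a limit of finite-volume ratios. The energy and the density of nonzero spins are shown to couple to a single leading thermal field, with corrections smaller by a power of the length scale. This establishes field mixing and the strict ordering $y_g<y_t$. We also determine the energy and number fluctuations up to constant factors, throughout an explicit scaling window. The hyperscaling relations used to extract the tricritical exponents follow. We do not prove the conjectured values of these exponents.

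## I. Introduction

Crossing estimates for planar cluster models make it possible to prove scaling laws without solving the model. Kesten derived the scaling relations of percolation in this way [1], and Garban, Pete, and Schramm proved ratio limit theorems for pivotal points [2]. Duminil-Copin and Manolescu extended the scaling relations to the random-cluster model, replacing pivotality by the influence of distant boundary conditions [3]. Thermal exponents of that model have since been identified [4]. These models are self-dual and have one thermal parameter. A tricritical point has two, and no symmetry tells us how they combine.

For the two-dimensional Blume-Capel (BC) model, the predicted tricritical exponents are $y_t=9/5$, $y_g=4/5$, and $y_h=77/40$ [5]. Kwak, Jeong, Lee, and Kim obtained $1.804(5)$, $0.80(1)$, and $1.925(3)$ by Wang-Landau sampling, together with the first-order line [6]. Transfer-matrix and other Monte Carlo studies support this picture [7]. Such analyses rest on the scaling-field hypothesis [8]. They assume that the phase boundary has a tangent at the tricritical point, that the leading singularity cancels along it, and that hyperscaling holds.

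To our knowledge, none of these assumptions has been proved for this model. The strongest rigorous results are those of Gunaratnam, Krachun, and Panagiotis [9]. They showed that a tricritical point exists, that the boundary is continuous, and that crossing estimates hold at continuous transitions.

Here we prove these assumptions in the forms listed in Table I. First, we show that the boundary is differentiable across every tricritical point, with a Hölder bound on its slope. Second, we determine the thermal responses up to constants and show that the tangential one is smaller by a power of the system size. Finally, we extend the two-sided estimates to a scaling window. The existence and values of the exponents, and the uniqueness of the tricritical point, remain open.

| Property | Numerical work [6,7] | Rigorous work [9] | This work |
|---|---|---|---|
| Tangent at the tricritical point | assumed | continuity only | Theorem 1 |
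| Field mixing | assumed | – | Theorems 1, 2 |
| $y_g<y_t$ | measured | – | power-law gap, Theorem 2 |
| Hyperscaling | assumed | – | up to constants, Theorems 2, 3 |

*Table I. Status of the tricritical scaling hypotheses.*

Section II sets up the cluster representation and proves the central estimate. Section III applies it to the phase boundary, and Sec. IV to finite-size scaling. Section V concludes.

## II. Model and Methods

### A. Grand canonical and cluster formulations

On the $L\times L$ torus, with $s_x\in\{0,\pm1\}$,

$$
\mathcal Z_L=\sum_s e^{\beta E-\mu N},\qquad E=\sum_{\langle xy\rangle}s_xs_y,\qquad N=\sum_x n_x .
$$

Here $n_x=s_x^2$, $\beta=1/T$, and $\mu=\beta\Delta$, where $\Delta$ is the crystal field. We write $\theta=(\beta,\mu)$ and $\epsilon_x=\frac12\sum_{y\sim x}s_xs_y$.

We expand each bond using

$$
e^{\beta(1+ss')}=1+(e^\beta-1)\left[\mathbf 1_{ss'=0}+(1+e^\beta)\mathbf 1_{ss'=1}\right].
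$$

Set $\eta_e=1$ if the second term is chosen on $e=xy$, and let $\omega_e=n_x\eta_en_y$. Summing over signs gives a measure $\phi$ on $X=(n,\eta)$ with weight

$$
W=e^{-\mu N}(e^\beta-1)^{|\eta|}(1+e^\beta)^{|\omega|}2^{k}
=(2e^{-\mu})^{N}(e^\beta-1)^{|\eta|}\,v^{|\omega|}\,2^{\mathrm{cyc}(\omega)} . \tag{1}
$$

Here $k$ counts the $\omega$-clusters of occupied sites, $\mathrm{cyc}=|\omega|-N+k$ is the cycle rank, and $v=(1+e^\beta)/2>1$. The pair $(n,\omega)$ is the dilute random-cluster model of Graham and Grimmett [10].

We call sites and bond midpoints *elements*. An element $i$ is open if $X_i=1$ and closed otherwise. An open path follows the lattice through open elements. A closed path is a curve that meets the lattice only at closed elements. We use the maximum norm and write $\Lambda_R=\{|i|\le R\}$ and $\mathrm{Ext}_R=\{|i|\ge R\}$.

*Monotonicity.* Both $|\omega|$ and $\mathrm{cyc}(\omega)$ are increasing and supermodular in $\omega$. Moreover,

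$$
\omega(X\wedge Y)=\omega(X)\wedge\omega(Y),\qquad \omega(X\vee Y)\ge\omega(X)\vee\omega(Y).
$$

Hence $\ln W$ is supermodular. Every conditional law therefore satisfies the FKG inequality and increases with the conditioning [11]. In particular, for increasing $f,f'$ and any set $V$,

$$
\mathrm{Cov}(f,f')\ge \mathrm{Cov}\big(\phi(f|X_V),f'\big)\ge0 . \tag{2}
$$

We write $\mathrm{osc}_Vf=\phi(f|V\text{ open})-\phi(f|V\text{ closed})$.

*Screening.* The weight factorizes across a contractible open or closed circuit. Each side behaves as if the other were entirely open or entirely closed, respectively.

The $\beta$ derivative of $\ln W$ is the sum over $x$ of the increasing functions

$$
\hat\epsilon_x=\frac12\sum_{e\ni x}\left[\frac{e^\beta\eta_e}{e^\beta-1}+\frac{e^\beta\omega_e}{e^\beta+1}\right].
$$

Given the spins, the bonds are independent and $\hat\epsilon_x$ has mean $2+\epsilon_x$. We may thus replace $\epsilon_x$ by $\hat\epsilon_x$ in covariances that involve no common bond.

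### B. Crossing estimates

We say that **condition $(\mathrm X_\ell)$** holds, with constant $c_0>0$, if the following is true for all $R\le\ell$. Given any configuration at distance at least $R$ from a $2R\times R$ rectangle, an open lengthwise crossing has probability at least $c_0$, and so does a closed one.

We use three results of Ref. [9], whose crossing theory builds on Ref. [12].

1. The phase boundary $\beta_c(\mu)$ is continuous. The transition is continuous for $\mu\le\ln4$ and of first order for large $\mu$. The first-order set is open. Its boundary points, the *tricritical points*, are therefore continuous transitions.
2. For $\beta<\beta_c$, an open crossing of $\Lambda_R$ has exponentially small probability, even if $\mathrm{Ext}_{2R}$ is open. For $\beta>\beta_c$, the same holds with open and closed exchanged.
3. At every continuous transition, $(\mathrm X_\infty)$ holds.

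Fix a continuous transition point $\theta_0$, for instance a tricritical point, and keep $\theta$ in a small neighborhood of it. The positive constants $c,C,\kappa$ depend only on $\theta_0$ and $c_0$. The symbol $\asymp$ means equality up to such constants.

Under $(\mathrm X_\ell)$, crossings can be glued by FKG. Any fixed pattern of open crossings, drawn at a scale $O(\ell)$, then has probability at least $c$ given the configuration outside a proportional neighborhood of the pattern. The same holds for closed patterns, and jointly for open and closed patterns in disjoint neighborhoods. Closed circuits in successive annuli give

$$
\phi(\Lambda_R\leftrightarrow\mathrm{Ext}_{R'})\le C(R/R')^{c},\qquad R'\le\ell, \tag{3}
$$

under any conditioning outside the annulus.

### C. Direction of the scaling fields

Let $\langle\cdot\rangle^{+}_R$ and $\langle\cdot\rangle^{0}_R$ be averages with all spins at $|x|\ge R$ fixed to $+1$ and to $0$. These correspond to $\mathrm{Ext}_R$ open and closed. Define

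$$
D(R)=\langle n_0\rangle^+_R-\langle n_0\rangle^0_R,\qquad
D_\epsilon(R)=\langle \epsilon_0\rangle^+_R-\langle \epsilon_0\rangle^0_R .
$$

The decreasing function $D$ is the analog of the mixing rate of Ref. [3].

Our dimensionless observable is $P_L=\phi(U)$, where $U$ is the indicator of an open loop with nonzero horizontal winding. Translation invariance gives

$$
\partial_\beta P_L=L^2\,\mathrm{Cov}(\hat\epsilon_0,U),\qquad
-\partial_\mu P_L=L^2\,\mathrm{Cov}(n_0,U). \tag{4}
$$

The ratio $r_L(\theta)$ of these two quantities is the slope $d\mu/d\beta$ of a level line of $P_L$. We also set $b(R)=\mathrm{osc}_{\Lambda_R}U$, which increases with $R$.

The *state* $\sigma$ of $\Lambda_R$ records which boundary sites are open and which of them are connected within $\Lambda_R$. Given $\sigma$, the inside and outside are independent, and $U$ depends on the inside only through $\sigma$. We order states by inclusion of open sites and connections. The supermodularity argument applies to any graph, so the states of growing boxes form a monotone Markov chain.

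A *perturbation* $\nu$ at scale $R$ is a signed measure of total mass zero on these states. The chain carries it to larger scales. We use the following notation.

- $\|\nu\|_{R'}$ is the mass of its positive part at scale $R'$. It decreases with $R'$.
- $\nu(f)=\sum_\sigma\nu(\sigma)\phi(f|\sigma)$.
- $\nu\succeq0$ means that $\nu$ is nonnegative on increasing functions of the state.

By Strassen's theorem [13], every $\nu\succeq0$ can be written as

$$
\nu=\|\nu\|_R\;\mathbb E[\delta_{\sigma'}-\delta_\sigma] \tag{5}
$$

with a random ordered pair $\sigma\le\sigma'$. The two physical perturbations are $\nu_n=\mathrm{Cov}(n_0,\cdot)$ and $\nu_\epsilon=\mathrm{Cov}(\hat\epsilon_0,\cdot)$. Both are $\succeq0$. Our central estimate says that they become proportional.

**Proposition 1.** Assume $(\mathrm X_\ell)$, with $\ell$ and $L$ large, and let $R_*=c\min(\ell,L)$. Then $r_L\asymp1$, and for $1\le R\le R'\le R_*$,

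$$
\|\nu_n\|_R\asymp\|\nu_\epsilon\|_R\asymp D(R)\asymp D(2R),\qquad \nu_n(U)\asymp D(R)\,b(R), \tag{6}
$$

$$
\|\nu_\epsilon-r_L\nu_n\|_R\le CR^{-\kappa}D(R),\qquad
\left|\frac{D_\epsilon(R)}{D(R)}-r_L\right|\le CR^{-\kappa}. \tag{7}
$$

Every perturbation $\nu$ at scale $R$ also satisfies

$$
\|\nu\|_{R'}\le C\,\|\nu\|_R\,D(R')/D(R). \tag{8}
$$

The proof occupies the rest of this section. The use of an annulus crossed by exactly two clusters is adapted from the double four-petal flower domains of Ref. [3]. The final contraction follows the pattern of Harris' ergodic theorem [14].

### D. Influence across an annulus

Consider an annulus with radii and width of order $R$, and let $V$ be one of the two regions it separates. A *ring* is a family of rectangles of size $\asymp R$, well inside the annulus, whose lengthwise crossings always form a circuit around it. Let $B_j$ run over the indicators of open crossings of these rectangles, in both directions.

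We allow all rectangles to be lengthened at both ends and narrowed at both sides by a common amount $t\in[0,cR]$. The estimates below are uniform in $t$.

When $V$ is the outer region, let $Z(\sigma,\zeta)$ be the partition function of the annulus with inner state $\sigma$ and configuration $\zeta$ on $V$. For $\sigma\le\sigma'$, the ratio $\rho(\zeta)=Z(\sigma',\zeta)/Z(\sigma,\zeta)$ is increasing. We define

$$
\vartheta(\sigma,\sigma')=1-\rho(\text{closed})/\rho(\text{open}).
$$

**Lemma 1.** The following hold, also after conditioning on any part of $V$.

(a) Let $f$ be increasing and determined by the region opposite to $V$. Alternatively, let $f=U$, with $V$ the inner region. Then $\mathrm{osc}_Vf\le C\sum_j\mathrm{Cov}(f,B_j)$.

(b) $\vartheta\le C\sum_j[\phi(B_j|\sigma')-\phi(B_j|\sigma)]$.

(c) (Mixing.) Changing the configuration on one side of the annulus changes probabilities on the other side by at most bounded factors.

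*Proof.* Let $O$ be the event that all rectangles have open lengthwise crossings, and $O^*$ the corresponding closed event. Both have probability at least $c$.

On $O$, condition on the open circuit nearest to $V$ and on everything on its $V$ side. The event $O$ is increasing in the remaining elements. FKG, screening, and monotonicity give

$$
\phi(f|O)\ge\phi(f|V\text{ open}),\qquad\text{and likewise}\qquad \phi(f|O^*)\le\phi(f|V\text{ closed}).
$$

Therefore

$$
c\,\mathrm{osc}_Vf\le\mathrm{Cov}(f,\mathbf 1_O-\mathbf 1_{O^*}).
$$

The event $O$ is the intersection of the lengthwise open crossing events. The complement of $O^*$ is the union of the transverse ones. Hence $\sum_jB_j-\mathbf 1_O+\mathbf 1_{O^*}$ is increasing, and (a) follows from FKG.

For (b), allow only the two inner states, reweighted to have probability $1/2$ each, and take $f=\mathbf 1_{\sigma'}$. The odds of $f=1$ given $\zeta$ are proportional to $\rho(\zeta)$, and their extreme values lie on either side of $1$. Thus $\mathrm{osc}_Vf\ge\vartheta/4$, and the argument for (a) applies.

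In this two-state system, $\phi(f|O)\le1-c$ and $\phi(f|O^*)\ge c$. Hence $\rho(\text{open})\le C\rho(\text{closed})$. Taking $\sigma$ entirely closed shows that $Z(\sigma',\zeta)$ factorizes up to bounded factors. This is (c). ∎

We next count the clusters crossing an annulus, with connections taken within the annulus. We will need the particular annulus

$$
\mathbb A=\{60R\le|i|\le90R\}.
$$

Its four *corridors* are $[50R,100R]\times[-R,R]$ and the rotations of this rectangle by right angles. Let $H$ be the event that the east and west corridors have open lengthwise crossings, and the north and south corridors have closed ones. We call these crossings *arms*.

**Lemma 2.** (a) For an annulus of fixed shape, the number $N_c$ of crossing clusters satisfies $\phi(N_c>j)\le(1-c)^j$, under any conditioning outside it.

(b) There is $c_1>0$ with the following property. Call a configuration $\xi$ of $\mathbb A$ *good* if $N_c=2$ and $\phi(H|\xi)\ge c_1$. Then $\phi(\xi\text{ is good})\ge c_1$.

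*Proof.* Reveal everything outside the middle third of the annulus, and explore some clusters of the annulus completely. We claim that, with conditional probability at least $c$, no other cluster crosses.

To see this, open everything outside the middle third and identify its two components. This can only increase the law of the unexplored elements. These elements are separated from the explored clusters by closed ones, so we may now close those clusters within the middle third without changing their law. Releasing all fixed elements of the middle third increases the law again. In the final measure a closed circuit has probability at least $c$, because the identification changes probabilities by at most a factor of two. This proves the claim. Exploring clusters one at a time gives (a).

For (b), supplement $H$ with open transverse crossings of the east and west corridors, strictly inside both the inner and outer thirds of $\mathbb A$. The combined event has probability at least $c$. Reveal the outside of the middle third, and explore the clusters containing such transverse crossings.

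The open part of the combined event is now determined, since an arm between two transverse crossings belongs to their cluster. When it occurs, we have explored one crossing cluster for each of the two corridors. The closed arms, and the absence of further crossing clusters, are both decreasing events. FKG and the claim give $\phi(H,N_c=2)\ge c$. Take $c_1=c/2$. ∎

**Lemma 3.** Let $\sigma\le\sigma'$ be states of $\Lambda_R$, and define $\vartheta$ with $V=\mathrm{Ext}_{8R}$. For every $j\ge1$,

$$
\|\delta_{\sigma'}-\delta_\sigma\|_{16R}\le(1+2\cdot4^j)\vartheta+(1-c)^j .
$$

*Proof.* The two laws of $\zeta$ differ by at most $\vartheta$ in total variation. Fix $\zeta$ with $N_c\le j$ clusters crossing from $8R$ to $16R$. The state of $\Lambda_{16R}$ is determined by the partition of these clusters into blocks connected within that box. Let $m$ be the number of blocks.

Let $\zeta^0$ and $\zeta^1$ be obtained from $\zeta$ by closing and by opening everything outside $\Lambda_{16R}$. Their weights differ by a constant times $2^{-m}$. Hence

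$$
\frac{\phi(2^{-m}|\sigma',\zeta^0)}{\phi(2^{-m}|\sigma,\zeta^0)}
=\frac{\rho(\zeta^1)}{\rho(\zeta^0)}\le\frac1{1-\vartheta}.
$$

The two means thus differ by at most $\vartheta$. In an ordered coupling, unequal partitions change $2^{-m}$ by at least $2^{-j}$, so they occur with probability at most $2^j\vartheta$.

Restoring $\zeta$ reweights both laws by the same function of the partition, which can be scaled into $[1,2^j]$. This multiplies their distance by at most $2^{j+1}$. Lemma 2(a) bounds the contribution of $N_c>j$. ∎

### E. Transmission through two clusters

For good $\xi$, the closed arms separate the two crossing clusters. One contains every open crossing of $\mathbb A$ in the east corridor, and the other every such crossing in the west corridor.

Let $J_{\rm in}$ indicate that the two clusters are connected in $\Lambda_{90R}$, and $J_{\rm out}$ that they are connected in $\mathrm{Ext}_{60R}$. Counting clusters in (1) shows that the interior and exterior of $\mathbb A$ interact only through the factor

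$$
2^{J_{\rm in}J_{\rm out}}. \tag{9}
$$

The state of $\Lambda_{90R}$ is determined by $(\xi,J_{\rm in})$.

Put $K=1000$. The next lemma covers two cases.

- *Inner case.* The measure $\pi$ is $\phi$ conditioned on $\xi$ and on a state of $\Lambda_R$. The ring lies between radii $4R$ and $8R$, and $J=J_{\rm in}$.
- *Outer case.* The measure $\pi$ is $\phi$ conditioned on $\xi$, with the interior of $\mathbb A$ closed. The ring lies between radii $200R$ and $KR$ and need not surround the origin. Here $J=J_{\rm out}$.

**Lemma 4.** Let $\xi$ be good, and let $h$ be increasing with values in $[0,1]$. Suppose that $\sum_j\mathrm{Cov}_\pi(h,B_j)\ge u>0$ for every deformation $t$. Then $\mathrm{Cov}_\pi(h,J)\ge c(u)$ for all $R\ge R(u)$.

*Proof.* Let $\pi'\propto(1+h)\pi$. Its density relative to $\pi$ lies in $[1/2,2]$, also after conditioning. By FKG there is a coupling $X\le X'$ with marginals $\pi,\pi'$. The two conditional laws on any set remain ordered. We may therefore resample any set in both copies while preserving the marginals and the order.

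*Step 1: find a robust disagreement.* Each $B_j$ is monotone in $t$. Let $B_j^+\le B_j\le B_j^-$ be its versions at $t\pm\delta R$. By telescoping, some $t$ satisfies

$$
\sum_j\pi(B_j^--B_j^+)\le C\delta .
$$

For this $t$, some $B=B_j$ has $\pi'(B)-\pi(B)\ge cu$. Choosing $\delta$ to be a small multiple of $u$, we obtain

$$
\Pr[B^+(X')=1,\ B^-(X)=0]\ge\pi'(B^+)-\pi(B^-)\ge cu .
$$

The rectangles of $B^+$ and $B^-$ form a cross. On this event, an open path of $X'$ joins two opposite ends of the cross, and a closed path of $X$ joins the other two.

*Step 2: add arms.* Keep $\Lambda_{10R}$ in the inner case, or $\mathrm{Ext}_{150R}$ in the outer case, and resample the other unfixed elements. We ask for the four arms between radii $50R$ and $90R$, or between $60R$ and $100R$, respectively. By goodness, mixing, and (9), $X$ has these arms with conditional probability at least $c$. The configuration $X'$ inherits the open ones.

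Let $F^+$ be the increasing event consisting of the open crossing and the open arms. Let $F^-$ be the corresponding decreasing event. We now have

$$
p:=\Pr[X'\in F^+,\ X\in F^-]\ge cu .
$$

*Step 3: join the paths.* Open and closed ends alternate both around the cross and around $\mathbb A$. We can therefore join matching ends by four disjoint tubes that avoid the fixed elements. The tubes have width $\asymp\delta R$ and length $O(R)$.

Let $Y^+$ be the union of the two tubes for open paths, and $Y^-$ the union of the other two. We choose them so that $F^-$ does not depend on $Y^+$, and $F^+$ does not depend on $Y^-$.

Let $G^+$ require open paths along $Y^+$, attached to transverse crossings at the ends of the cross and of the corridors. Define $G^-$ likewise, with closed paths in $Y^-$. Each has $\pi$-probability at least $c(\delta)$ given the outside of its tubes.

Put $y=\pi'(F^+|X'\text{ off }Y^+)$. Since $\Pr[X'\in F^+,\ y<p/2]\le p/2$, we have

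$$
\Pr[y\ge p/2,\ X\in F^-]\ge p/2 .
$$

Resample $Y^+$. By FKG for $\pi$ and the density bound, $X'$ then lies in $F^+\cap G^+$ with conditional probability at least $c(\delta)y/4$. The event $X\in F^-$ is unaffected. The joint event therefore has probability at least $c(\delta)p^2/16$.

Resampling $Y^-$ and repeating this argument for $X$ gives

$$
\Pr[X'\in F^+\cap G^+,\ X\in F^-\cap G^-]\ge c(u).
$$

On this event the two clusters are joined in $X'$. In $X$, a closed path from the north arm to the south arm separates them. Hence $\pi'(J)-\pi(J)\ge c(u)$, which proves the lemma. ∎

Now define the perturbation that switches $J_{\rm in}$ from $0$ to $1$:

$$
\tau_R=\sum_{\xi\ \rm good}\phi(\xi)\,\big(\delta_{(\xi,1)}-\delta_{(\xi,0)}\big).
$$

It lives at scale $90R$, satisfies $\tau_R\succeq0$, and has norm at most one.

**Lemma 5.** Let $u>0$ and $R\ge R(u)$.

(a) Suppose that $\nu\succeq0$ at scale $R$ and $\|\nu\|_{KR}\ge u\|\nu\|_R$. Then $\nu\succeq c(u)\|\nu\|_R\,\tau_R$ at scale $90R$.

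(b) Let $f$ and $V\supset\Lambda_{90R}$ be as in Lemma 1(a), for an annulus lying between radii $200R$ and $KR$. Let $V^+$ be the union of $V$ and that annulus. If $\mathrm{osc}_Vf\ge u\,\mathrm{osc}_{V^+}f$, then $\tau_R(f)\ge c(u)\,\mathrm{osc}_{V^+}f$.

*Proof.* (a) A fraction at least $u/2$ of the pairs in (5) retain norm at least $u/2$ at scale $KR$. By Lemma 3, these pairs have $\vartheta\ge c(u)$. Fix such a pair and a good $\xi$.

The density of $\phi(\cdot|\sigma',\xi)$ relative to $\pi=\phi(\cdot|\sigma,\xi)$ is increasing. Its conditional mean given $\mathrm{Ext}_{2R}$ is at most $C$, by mixing. Let $h$ be this mean divided by $C$. Lemma 1(b) verifies the hypothesis of Lemma 4, and (2) then gives

$$
\phi(J_{\rm in}|\sigma',\xi)-\phi(J_{\rm in}|\sigma,\xi)\ge c(u).
$$

For an increasing function $F$ of the state at $90R$, monotonicity yields

$$
\phi(F|\sigma')-\phi(F|\sigma)\ge\sum_\xi\phi(\xi|\sigma)\big[\phi(F|\sigma',\xi)-\phi(F|\sigma,\xi)\big].
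$$

Every bracket is nonnegative. For good $\xi$, it is at least $c(u)[F(\xi,1)-F(\xi,0)]$. Since $\phi(\xi|\sigma)\ge c\,\phi(\xi)$, the sum is at least $c(u)\tau_R(F)$. The other pairs in (5) contribute nonnegatively.

(b) Rescale $\phi(f|X_{V^+})$ to a function $h$ with values in $[0,1]$. Lemma 1(a), the outer case of Lemma 4, and (2) give

$$
\mathrm{Cov}_\pi(f,J_{\rm out})\ge c(u)\,\mathrm{osc}_{V^+}f .
$$

By (9), switching on $J_{\rm in}$ reweights the exterior by $1+J_{\rm out}$. Any direct effect on $f$ is nonnegative. The mean of $f$ thus rises by at least half this covariance. Summing over good $\xi$ proves (b). ∎

### F. Proof of Proposition 1

*Growth of $b$.* Apply Lemma 1(a) to $U$, with $V=\Lambda_{KR}$. Choose a ring whose rectangles each fit in a translate of $\Lambda_R$. By translation invariance $\mathrm{Cov}(U,B_j)\le b(R)$, so

$$
b(KR)\le C_0\,b(R).
$$

Lemma 5(b), with $V=\Lambda_{200R}$ and $V^+=\Lambda_{KR}$, now gives

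$$
\tau_R(U)\ge c\,b(KR). \tag{10}
$$

*A drift inequality.* Put $Q_R(\nu)=\|\nu\|_R\,b(R)$, so that $\nu(U)\le Q_R(\nu)$. Let $\nu\succeq0$.

If $\|\nu\|_{KR}<\|\nu\|_R/(2C_0)$, then $Q_{KR}\le Q_R/2$. Otherwise Lemma 5(a) and (10) give $\nu(U)\ge c\,Q_{KR}$. In either case,

$$
Q_{KR}(\nu)\le\tfrac12Q_R(\nu)+C_1\nu(U), \tag{11}
$$

for $R$ above a fixed $R_0$. We may take $C_1\ge1$.

*The initial scale.* Let $i,j,k$ be a bond and its two endpoints, in any order. The conditional probability $\phi(X_i|\text{rest})$ is bounded away from $0$ and $1$. Its odds increase by a factor at least $v>1$ when $X_jX_k$ becomes $1$. Thus $\phi(X_i|\text{rest})-cX_jX_k$ is increasing. For increasing $f$, (2) and monotonicity give

$$
\mathrm{Cov}(X_i,f)\ge c\,\mathrm{Cov}(X_jX_k,f)\ge c'\,\mathrm{Cov}(X_j,f). \tag{12}
$$

By translation invariance, all elements therefore have comparable covariance with $U$.

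In $\Lambda_{R_0}$, the function $\sum_iX_i-\mathbf 1_{\text{all open}}+\mathbf 1_{\text{all closed}}$ is increasing. Hence $b(R_0)\le C\sum_i\mathrm{Cov}(X_i,U)$. It follows that

$$
\nu_n(U)\asymp\nu_\epsilon(U)\asymp b(R_0),
$$

so $r_L\asymp1$. Iterating (11) gives

$$
\|\nu_n\|_R\asymp\|\nu_\epsilon\|_R\asymp\nu_n(U)/b(R). \tag{13}
$$

*Contraction.* Take $\nu=\nu_\epsilon$ and $\nu'=r_L\nu_n$. They have a common value $q=\nu(U)=\nu'(U)$. After a bounded number of steps of (11), both satisfy $Q_R\le4C_1q$.

For any two perturbations $\succeq0$ with these properties,

$$
\|\nu\|_{KR}\ge\frac{q}{b(KR)}\ge\frac{\|\nu\|_R}{4C_0C_1},
$$

and likewise for $\nu'$. By Lemma 5(a), both dominate the same perturbation

$$
\tau=\gamma q\,\tau_R/b(KR),
$$

where $\gamma\le1/5$ is a fixed positive constant. By (10), $c\gamma q\le\tau(U)\le\gamma q$.

Subtract $\tau$ from both at scale $KR$. They remain $\succeq0$, and their difference is unchanged. Their new common value $q'$ satisfies $(1-\gamma)q\le q'\le(1-c\gamma)q$. By (11), both now obey

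$$
Q_{KR}\le(3C_1+\gamma)q\le4C_1q' .
$$

We can therefore repeat the subtraction at every scale. This gives

$$
Q_R(\nu_\epsilon-r_L\nu_n)\le CR^{-\kappa}\nu_n(U). \tag{14}
$$

The bound extends to intermediate scales because the norm and $b$ are monotone.

*Identification with $D$.* On the states of $\Lambda_R$, let $F$ be the difference between the densities of $\phi(\cdot|\mathrm{Ext}_{2R}\text{ open})$ and $\phi(\cdot|\mathrm{Ext}_{2R}\text{ closed})$ relative to $\phi$. Mixing gives $|F|\le C$, and

$$
D(2R)=\nu_n(F),\qquad D_\epsilon(2R)=\nu_\epsilon(F). \tag{15}
$$

Thus $D(2R)\le C\|\nu_n\|_R$.

Conversely, (13) gives $\|\nu_n\|_{KR}\ge c\|\nu_n\|_R$. By Lemma 3, a fixed fraction of the pairs in (5) have $\vartheta\ge c$. Lemma 1(b), for a ring between radii $4R$ and $8R$, gives

$$
c\|\nu_n\|_R\le\sum_j\mathrm{Cov}(n_0,B_j)\le CD(4R).
$$

Together with (13)–(15), this proves (6) and (7).

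For $\nu\succeq0$, iterating (11) gives $Q_{R'}\le CQ_R$, which is (8). For a general $\nu$, subtract $\|\nu\|_R\,\delta_{\rm closed}$ from both its positive and its negative part. This expresses $\nu$ as the difference of two perturbations $\succeq0$ of no larger norm. ∎

## III. Phase Diagram of the Blume-Capel Model

### A. Finite-size transition line

For fixed $\mu$, the probability $P_L$ increases strictly from $0$ to $1$ with $\beta$. The condition $P_L=1/2$ thus defines a smooth increasing function $\beta_L(\mu)$, with

$$
\beta_L'(\mu)=1/r_L . \tag{16}
$$

These lines converge to the phase boundary, whatever the order of the transition. Suppose first that $\beta<\beta_c$. A winding open loop contains two sites at distance $R=\lfloor L/100\rfloor$ that are connected within distance $R$ of the first site. A bounded number of reflected and translated copies of this connection cross $\Lambda_{3R}$. By FKG and result 2 of Sec. II B, each such connection has exponentially small probability. A union bound gives $P_L\to0$.

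For $\beta>\beta_c$, the same argument for closed paths gives $P_L\to1$. Hence $\beta_L\to\beta_c$. The convergence is locally uniform, since the functions are monotone and their limit is continuous.

### B. Tricritical point

**Theorem 1.** At every continuous transition point $(T_0,\Delta_0)$, including every tricritical point, the limit

$$
r=\lim_{R\to\infty}\frac{\langle\epsilon_0\rangle^+_R-\langle\epsilon_0\rangle^0_R}{\langle n_0\rangle^+_R-\langle n_0\rangle^0_R} \tag{17}
$$

exists in $(0,\infty)$, with error $O(R^{-\kappa})$. Near this point the phase boundary is a graph $\Delta_c(T)$. There is $\kappa'>0$ such that, for small $\delta$ and distinct $T_1,T_2\in[T_0-\delta,T_0+\delta]$,

$$
\left|\frac{\Delta_c(T_2)-\Delta_c(T_1)}{T_2-T_1}-\frac{\Delta_0-r}{T_0}\right|\le C\delta^{\kappa'} . \tag{18}
$$

*Proof.* At $\theta_0$, Eq. (7) holds for arbitrarily large $L$. The ratios in (17) do not depend on $L$, so they form a Cauchy sequence with the stated rate. In addition,

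$$
|r_L(\theta_0)-r|\le CL^{-\kappa}. \tag{19}
$$

Now let $|\theta-\theta_0|\le\delta$. In a region of diameter $O(\ell)$, the conditional weights at $\theta$ and $\theta_0$ differ by factors $e^{O(\delta\ell^2)}$. Hence $(\mathrm X_\ell)$ holds at $\theta$ with $\ell=\delta^{-1/2}$ and a constant independent of $\delta$. This is true even if $\theta$ lies on the first-order line.

The same comparison shows that $D(R)$ and $D_\epsilon(R)$ change by $O(\delta R^2)$. By (6), $D(R)\ge cR^{-C}$. Choose $R$ of order $\delta^{-a}$, with $a>0$ small, and apply (7) at $\theta$. We obtain

$$
|r_L(\theta)-r|\le C\delta^{\kappa'}\qquad\text{for all }L\ge\delta^{-1/2}.
$$

The bound is uniform in $L$. We can therefore integrate (16) and then let $L\to\infty$. Every chord of $\beta_c(\mu)$ within distance $O(\delta)$ of $\theta_0$ has slope $1/r+O(\delta^{\kappa'})$. The change of variables $T=1/\beta$, $\Delta=\mu/\beta$ gives (18). ∎

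The first-order and continuous parts of the boundary thus have the same tangent where they meet. The scaling field that vanishes along this tangent is

$$
\lambda=(\mu-\mu_0)-r(\beta-\beta_0),
$$

and motion along the tangent couples to the mixed density $\epsilon-rn$.

Equation (17) can be compared with published data. The transition points of Ref. [6] at $T=0.605$ and $0.61$ give a slope near $-0.28$. With $(T_0,\Delta_0)=(0.608,1.966)$, this corresponds to $r\approx2.14$. At $R=1$ the ratio in (17) involves a single spin, and it is already about $2.16$.

## IV. Tricritical Scaling Behavior

From now on, $D$ is evaluated at $\theta_0$ unless another parameter is indicated.

### A. Thermal responses and fluctuations

**Theorem 2.** At $\theta_0$, for large $L$,

$$
\partial_\beta P_L\asymp-\partial_\mu P_L\asymp L^2D(L),\qquad
|(\partial_\beta+r\partial_\mu)P_L|\le CL^{2-\kappa}D(L). \tag{20}
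$$

For $2\le|x|\le cL$, and for $f_x=n_x$ or $\epsilon_x$,

$$
\begin{gathered}
\mathrm{Cov}(n_0,f_x)\asymp\mathrm{Cov}(\epsilon_0,f_x)\asymp D(|x|)^2,\\
|\mathrm{Cov}(\epsilon_0-rn_0,f_x)|\le C|x|^{-\kappa}D(|x|)^2 .
\end{gathered} \tag{21}
$$

Moreover,

$$
\frac{\mathrm{Var}\,E}{L^2}\asymp\frac{\mathrm{Var}\,N}{L^2}\asymp\sum_{R\le L}RD(R)^2,\qquad
\frac{\mathrm{Var}(E-rN)}{L^2}\le C\sum_{R\le L}R^{1-\kappa}D(R)^2 . \tag{22}
$$

*Proof.* With probability at least $c$, an open path leaves $\Lambda_{R_*}$ on the right and returns on the left around the torus, while a closed path does the same vertically. Switching the box from closed to open then changes $U$. Monotonicity gives $b(R_*)\ge c$. Equations (4), (6), and (19) now yield (20).

For any perturbation $\nu$ at a scale $R=c|x|$,

$$
|\nu(f_x)|\le\|\nu\|_R\,\mathrm{osc}_{\Lambda_R}f_x\le C\|\nu\|_R\,D(|x|).
$$

The last step uses monotonicity in a box centered at $x$. With (6), (7), and (19), this proves the upper bounds in (21). They hold at all distances on the torus.

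For the lower bounds at large $|x|$, choose $R$ with $500R\le|x|\le600R$. By (6) and Lemma 5(a), both $\nu_n$ and $\nu_\epsilon$ dominate $cD(R)\tau_R$. Next apply Lemma 5(b) to the annulus with center $x$ and radii $R$ and $100R$. Its hypothesis follows from (6) and (7), and it gives $\tau_R(f_x)\ge cD(R)$. The product of the two bounds is the required estimate. Bounded distances are covered by (12).

Summing over $x$ gives (22). For the lower bounds, the terms not covered by (21) are nonnegative and can be dropped. ∎

### B. Scaling window

Numerical analyses vary the couplings over a window that shrinks with $L$. To control such a window, define

$$
S(L)=L\sum_{R\le L}D(R).
$$

**Theorem 3.** If $|\theta-\theta_0|\le c/S(L)$, then $(\mathrm X_L)$ holds at $\theta$ with constant $c_0/2$, and $D_\theta(R)\asymp D(R)$ for $R\le R_*$. The two-sided estimates in (20)–(22) hold uniformly in this window.

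*Proof.* Put $\delta=|\theta-\theta_0|$. We move along the segment from $\theta_0$ to $\theta$ for as long as $(\mathrm X_L)$ holds with constant $c_0/2$ and $D_\theta\le AD$ up to scale $R_*$. We show that, for a suitable constant $A$, neither condition can become an equality.

*Variances.* The upper bound in (21) extends to measures conditioned on the inside or outside of a rectangle, in the form

$$
\mathrm{Cov}(f_x,f_y)\le CA^2D(d_x)D(d_y).
$$

Here $d_x$ is the smaller of $|x-y|$ and the distance from $x$ to the fixed region, and $D(0)=1$. Indeed, $\|\nu_n\|_R$ is comparable to $\min_a\phi\big(|\phi(n_0|\sigma)-a|\big)$. By mixing, distant conditioning changes this by at most bounded factors. The same applies to $\nu_\epsilon$.

Since $D$ decreases, $\sum_RRD(R)^2\le(\sum_RD(R))^2$. Summing the covariance bound shows that the totals of $n_x$ and $\hat\epsilon_x$ over a region of size $R$ have standard deviation at most $CAS(R)$. Along the segment, the probabilities in $(\mathrm X_L)$ therefore change by at most $CA\delta S(L)$.

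*Transition kernels.* Let $R_k=K^k$. Let $e_k$ be the largest change, in total variation, of the transition law from scale $R_k$ to scale $R_{k+1}$.

Sites within distance $2R_{k+1}$ contribute at most $CA\delta S(R_k)$ to $e_k$. For a more distant site $x$, couple the measures with $\Lambda_{R_{k+1}}$ open and closed by exploring the cluster of that box in the larger configuration. By screening, the two agree outside this cluster. By (3), the contribution of $x$ is at most $CA\delta\,(R_k/|x|)^cD(|x|)$. Summing over $x$ and $k$ gives

$$
\sum_ke_k\le CA\delta S(L).
$$

*Comparison.* Replace the kernels at $\theta$ by those at $\theta_0$ one at a time, and bound each remaining product by (8). The ratios $w_l=\|\nu_n^\theta\|_{R_l}/D(R_l)$ then satisfy

$$
w_l\le C+C\sum_{k<l}e_kw_k,\qquad\text{so}\qquad w_l\le C\exp\Big(C\sum_ke_k\Big).
$$

By (6), $D_\theta\le C'D$ as soon as $A\delta S(L)$ is small, with $C'$ independent of $A$. Choose $A=2C'$, and then choose the constant in the window small enough. Both conditions remain strict, so they hold along the whole segment.

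Exchanging $\theta$ and $\theta_0$ in the comparison gives $D_\theta\ge cD$. The two-sided estimates of Theorem 2 used only $(\mathrm X_L)$, so they now hold at $\theta$. ∎

### C. Relations between the exponents

Theorems 1–3 do not assume that exponents exist. To translate them into the usual language, we add three standard estimates for

$$
M(R)=\langle s_0\rangle^+_R=\phi(0\leftrightarrow\mathrm{Ext}_R\,|\,\mathrm{Ext}_R\text{ open}).
$$

At $\theta_0$,

$$
D(R)\le M(R)\le CR^{-c},\qquad
\langle s_0s_x\rangle\asymp M(|x|/3)^2,\qquad
LD(L)\sum_{R\le L}M(R)\ge c . \tag{23}
$$

For the first estimate, explore the cluster of the open boundary. If it misses the origin, screening bounds the conditional mean of $n_0$ by $\langle n_0\rangle^0_R$. The decay of $M$ is (3).

For the second, use $\langle s_0s_x\rangle=\phi(0\leftrightarrow x)$. Opening the exterior of two boxes of radius $|x|/3$ gives the upper bound. Each site is joined to an open circuit in the outer half of its box with probability at least $cM(|x|/3)$. Joining the two circuits by FKG gives the lower bound.

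For the third, we use the decision-tree inequality for monotonic measures [15]. If an algorithm determines the increasing indicator $U$ and reveals element $i$ with probability $p_i$, then

$$
\mathrm{Var}\,U\le\sum_ip_i\,\mathrm{Cov}(X_i,U).
$$

Exploring the clusters of a uniformly chosen vertical line gives $p_i\le CL^{-1}\sum_{R\le L}M(R)$. The claim follows because $\mathrm{Var}\,U\ge c$ and $\mathrm{Cov}(X_i,U)\asymp D(L)$.

Suppose now that

$$
D(R)=R^{y_t-2+o(1)},\qquad M(R)=R^{y_h-2+o(1)}.
$$

Define $y_g$ as the upper growth exponent of $|(\partial_\beta+r\partial_\mu)P_L|$ at $\theta_0$. Equations (20) and (23) give

$$
y_g\le y_t-\kappa,\qquad 0<2-y_h\le y_t\le y_h<2 .
$$

They also give $\sum_x\langle s_0s_x\rangle=L^{2y_h-2+o(1)}$, which is the relation $\gamma_t/\nu_t=2y_h-2$.

If $y_t>1$, as the numerical work indicates at the tricritical point, there are three further consequences.

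1. The energy and number fluctuations per site both grow as $L^{2y_t-2+o(1)}$. This is the relation $\alpha_t/\nu_t=2y_t-2$ used in Ref. [6].
2. The window of Theorem 3 has width $L^{-y_t+o(1)}$, and $|\partial_\mu P_L|=L^{y_t+o(1)}$ throughout it. This is the finite-size form of $\nu_t=1/y_t$.
3. The correlation coefficient of $E$ and $N$ approaches one at least as fast as a power of $L$. Their joint distribution collapses onto a line of slope $r$.

## V. Conclusions

We have shown that energy and density perturbations in the two-dimensional Blume-Capel model become proportional at large scales, at a power-law rate. This has two consequences. First, the phase boundary has no corner at a tricritical point, and its slope there is fixed by Eq. (17). Second, the leading thermal response cancels along the tangent, while the unmixed responses are determined up to constants by the single function $D$. Field mixing and the hyperscaling relations, which the numerical determinations take as input, follow in these forms from the lattice model itself.

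The theorems apply at every continuous transition, so they do not distinguish a tricritical point from an Ising point. Proving $y_t>1$ at tricriticality would make that distinction, and it would make the divergence of the fluctuations in Eq. (22) unconditional. That inequality and the exact values $9/5$, $4/5$, and $77/40$ remain unproved.
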